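\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\Airy}{\operatorname{Airy}_\beta}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\title{Analyticity of the Tracy--Widom law\\ and the $\Airy$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We show that the Tracy--Widom distribution function $F_\beta(x)$ is
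holomorphic on $\{\Ree\beta>0\}\times\C$. The entire law of the $\Airy$
process above any level is holomorphic in $\beta$ in total variation, and
its correlation functions of all orders are holomorphic pointwise. The
continued law is the edge limit of the Gaussian ensemble at complex $\beta$,
and the half-plane is its maximal domain. The main tools are a unitary
representation of negative powers of the characteristic polynomial and an
extrapolation formula for Janossy densities.
\end{abstract}

\section{Introduction}
For $\beta>0$, the $\Airy$ process $a_1>a_2>\cdots$ consists of the
negatives of the Dirichlet eigenvalues of the stochastic Airy operator
\[
 -\frac{d^2}{dt^2}+t+\frac2{\sqrt\beta}\,B'(t),\qquad t>0,
\]
where $B$ is a standard Brownian motion. The Tracy--Widom distribution
function is $F_\beta(x)=\Pp(a_1\le x)$.

\begin{theorem}[Analyticity of the Tracy--Widom law]\label{thm:tw}
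The function $(\beta,x)\mapsto F_\beta(x)$ extends holomorphically from
$(0,\infty)\times\R$ to
\[
 \Omega=\{\Ree\beta>0\}\times\C .
\]
\end{theorem}

This is a special case of a statement about all events at the soft edge.
Put $\Delta(a)=\prod_{i<j}|a_i-a_j|$ and $Q(u)=(2\sqrt n+n^{-1/6}u)^2/4$.
For $(\beta,s)\in\Omega$, consider the complex density
\begin{equation}\label{eq:density}
 f_n(a)=\frac1{Z_{n,\beta}}\,\Delta(a)^\beta\prod_{i=1}^n e^{-\beta Q(a_i-s)},
 \qquad a\in\R^n .
\end{equation}
By Mehta's integral \citep[Chapter~4]{Forrester10}, the normalization
$Z_{n,\beta}$ is a product of powers and gamma factors, with no zeros in
$\Ree\beta>0$. For real parameters, $f_n$ is the Gaussian
$\beta$-ensemble in edge coordinates, shifted by $s$. For $R\ge1$, let
$P^R_{n,\beta,s}$ be the image of $f_n(a)\,da$ under the map that keeps
only the points in $(-R,\infty)$. We write $\|\cdot\|$ for the total
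variation norm of a complex measure.

\begin{theorem}[The soft edge at complex temperature]\label{thm:law}
As $n\to\infty$, the measures $P^R_{n,\beta,s}$ converge in total
variation, locally uniformly on $\Omega$. The limit $P^R_{\beta,s}$ is a
holomorphic function of $(\beta,s)$ in the total variation norm. For real
parameters it is the law of $\{a_j+s\}\cap(-R,\infty)$, where $(a_j)$ is the
$\Airy$ process. For each compact $\K\subset\Omega$,
\begin{equation}\label{eq:growth}
 \sup_{(\beta,s)\in\K}\|P^R_{\beta,s}\|\le\exp(C_\K R^{5/2}).
\end{equation}
\end{theorem}

Thus every Borel event determined by the points above some level has a
probability that is real analytic in $\beta$. In this sense the soft edge
has no phase transition. The theorem requires cancellation, since for
nonreal $\beta$ the $L^1$ norm of $f_n$ grows exponentially in $n$.

\begin{theorem}[Correlation functions]\label{thm:corr}
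For every $p\ge1$ there is a continuous function $r_p(\beta,x)$ on
$\{\Ree\beta>0\}\times\R^p$, holomorphic in $\beta$, such that for real
$\beta>0$ the $p$-point correlation function of $\Airy$ is
$\Delta(x)^\beta r_p(\beta,x)$.
\end{theorem}

\begin{corollary}[Joint laws and moments]\label{cor:top}
For every $k$, the law of $(a_1,\dots,a_k)$ on $\R^k$ extends
holomorphically in total variation to $\Ree\beta>0$. All its mixed moments
and its Laplace transform extend as well.
\end{corollary}

The domain in Theorem~\ref{thm:law} cannot be enlarged, although individual
observables may continue further.

\begin{theorem}[Maximality of the half-plane]\label{thm:sharp}
For no $R\ge1$ does the measure-valued function $\beta\mapsto P^R_{\beta,0}$
extend holomorphically to a neighborhood of a point of the imaginary axis.
\end{theorem}

\citet{TW94,TW96} expressed $F_1$, $F_2$ and $F_4$ through Painlev\'e~II.
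The general-$\beta$ limit was constructed by \citet{RRV11}, following
\citet{DE02} and \citet{ES07}, and it is universal for large classes of
potentials \citep{BEY14,KRV16}. \citet{BV13} characterized $F_\beta$ by a
boundary value problem. Building on \citet{Rumanov15}, \citet{WX26}
obtained integrable formulas at even $\beta$, and \citet{Duan26} found both
tail expansions at each fixed $\beta>0$. Laplace transforms of the
correlation measures have Brownian representations \citep{GS18,GXZ24}.
In the bulk, \citet{QV25} and \citet{AN26} gave stochastic formulas for
correlation functions.

The closest result to ours, and the starting point of this paper, is due to
\citet{LQVV26}. They proved that the pair correlation function of
$\operatorname{Sine}_\beta$ is holomorphic in $\Ree\beta>0$. We take from
them the idea of combining a crude complex bound with a strong real
estimate through the two-constants theorem. Their complex bound comes from
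a differential system for the Fourier moments of a single phase. An
arbitrary event involves unboundedly many phases, so we need a bound that
does not deteriorate as their number grows.

We obtain it from the tridiagonal model. Let $H$ be the symmetric
$n\times n$ tridiagonal matrix with diagonal entries $d_i$ and off-diagonal
entries $b_i>0$. For $(\beta,s)\in\Omega$, let $\E_{\beta,s}$ denote
integration against the product measure under which $d_i$ and $b_i^2$ have
the complex densities
\begin{equation}\label{eq:entries}
 \sqrt{\frac\beta{4\pi}}\,e^{-\beta(t-n^{-1/6}s)^2/4}
 \quad\text{and}\quad
 \frac{(\beta/2)^{\alpha}}{\Gamma(\alpha)}\,t^{\alpha-1}e^{-\beta t/2},
 \qquad \alpha=\frac{\beta(n-i)}2 .
\end{equation}
For real parameters, the eigenvalues of $n^{1/6}(H-2\sqrt n)$, in random
order, have density $f_n$ \citep{DE02}. Fix $m\le n$ and $\zeta$ with
$\Imm\zeta>0$. For $y\in\R$ put $\lambda=2\sqrt n+n^{-1/6}y$ and
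\[
 r_1=\lambda-d_1+\zeta,\qquad r_{i+1}=\lambda-d_{i+1}-b_i^2/r_i .
\]
All $r_i$ lie in the upper half-plane. Using principal logarithms, define
the complex phase
\begin{equation}\label{eq:phase}
 \ell(y)=\sum_{i<m}\log\frac{r_i}{b_i}+\log\frac{r_m+\zeta}{2\Imm\zeta}.
\end{equation}
It is a normalized logarithm of the characteristic polynomial of the top
$m\times m$ block of $H$, with $\zeta$ subtracted at both corners.

\begin{proposition}[Unitary bound]\label{prop:unitary}
Let $\varepsilon>0$, and let $W$ be any finite product of factors of the
form $e^{-\varepsilon\ell(y)}$ and $e^{-\varepsilon\overline{\ell(y)}}$,
with arbitrary real values of $y$. Then $|W|\le1$, and for each compact
$\K\subset\Omega$,
\[
 \sup_{(\beta,s)\in\K}|\E_{\beta,s}W|
 \le\exp\Big(C_\K\,mn^{-1/3}+C_\K\sum_{i<m}\frac1{n-i}\Big).
\]
The constant depends only on $\K$.
\end{proposition}

The reason is that $W$ is a matrix coefficient of a product of unitary
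operators, in which each matrix entry drives a one-parameter group. The
operators belong to the continued discrete series of the universal cover
of $SL_2(\R)$ \citep{Sally67}. Related transfer operators were used for the
one-dimensional Anderson model by \citet{ST85} and \citet{CK86}.

To treat laws and correlation functions together, we pin $p\ge0$ points
$x\in\R^p$. With $(n)_p=n!/(n-p)!$ and $\Phi$ bounded and symmetric, set
\begin{equation}\label{eq:Pi}
 \Pi_n(\beta,s;x,\Phi)=(n)_p\int_{\R^{n-p}}\Phi(z)\,
       \Delta(x)^{-\beta}f_n(x,z)\,dz .
\end{equation}
The factor $\Delta(x)^{-\beta}$ cancels part of $f_n$, so $\Pi_n$ is
continuous in $(\beta,s,x)$ and holomorphic in $(\beta,s)$. Call $\Phi$
\emph{$R$-local} if $|\Phi|\le1$ and $\Phi(z)$ depends only on the points of
$z$ above $-R$. All real estimates will be made on the rectangle
\[
 \J=[1,2]\times[0,1]\subset\Omega .
\]

\begin{proposition}[Holomorphic approximation]\label{prop:approx}
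Fix $p\ge0$ and $R_0\ge1$. There is $L_0$ with the following property. Let
$n\ge p+2$, $R\ge R_0$, $L\ge\max(L_0,R^3)$ and $x\in[-R_0,R_0]^p$, and let
$\Phi$ be $R$-local. Then some holomorphic $F_L$ on $\Omega$ satisfies
\[
 \sup_\J|F_L-\Pi_n(\,\cdot\,;x,\Phi)|\le e^{-L/4},\qquad
 \sup_\K|F_L|\le\exp(C_\K L^{5/6})
\]
for every compact $\K\subset\Omega$. Here $C_\K$ depends only on $\K,p,R_0$.
\end{proposition}

Since $5/6<1$, the accuracy on $\J$ outweighs the growth on every compact
set. This is what gives the whole half-plane.

Section~\ref{sec:prelim} fixes the scales and states two analytic lemmas.
Section~\ref{sec:real} contains the estimates for real parameters. In
Section~\ref{sec:phase} we prove Proposition~\ref{prop:unitary} and use it
to approximate probabilities of counting events. Section~\ref{sec:janossy}
passes from counting events to arbitrary events.
Section~\ref{sec:completion} completes the continuation, and
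Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}
\subsection{The matrix and the scales}
From now until Section~\ref{sec:completion}, $a_1>\dots>a_n$ are the
eigenvalues of $n^{1/6}(H-2\sqrt n)$. Set
\[
 h=n^{-1/3},\qquad N(y)=\#\{j:a_j>y\},\qquad
 \Xi(z)=1+\sum_j\frac1{1+z_j^2},
\]
where $z$ is any finite configuration. We use the following limit theorem
of \citet[Theorem~1.1]{RRV11}: for real $\beta>0$, real $s$ and fixed $k$,
the vector $(a_1,\dots,a_k)$ converges in law to the top $k$ points of
$\Airy$, shifted by $s$.

For $(\beta,s)\in\J$, the density of $b_i$ is a log-concave multiple of
$e^{-t^2/2}$. With $\mu_i=\E b_i$, it follows that
$\E e^{u(b_i-\mu_i)}\le e^{u^2/2}$ and $\operatorname{Var}b_i\le1$
\citep[Chapter~5]{Ledoux01}. Since $\E b_i^2=n-i$,
\begin{equation}\label{eq:mu}
 \sqrt{n-i-1}\le\mu_i\le\sqrt{n-i},\qquad 1\le i<n .
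\end{equation}

The number $L\ge L_0$ is a large accuracy parameter, unrelated to $n$. Put
\[
 T=L^{3/4},\qquad m=\min(n,\lceil T/h\rceil),\qquad
 M=\lceil L^{5/6}\rceil,\qquad \eta=\exp(-L^{1/6}).
\]
Note that $m<n$ implies $n>L^{9/8}$, and that $n\ge L^2$ implies
$m\le n/4$. Constants $C,c>0$ may depend on $p$ and $R_0$, but never on
$n$, $L$, $R$ or $(\beta,s)\in\J$. We enlarge $L_0$ when needed.

\subsection{Analytic tools}
\begin{lemma}[Two constants]\label{lem:two}
For each compact $\K\subset\Omega$ there are a compact $\K'\subset\Omega$
and $\omega\in(0,1)$ such that every holomorphic $F$ on $\Omega$ satisfies
\[
 \sup_\K|F|\le\big(\sup_\J|F|\big)^{\omega}\big(\sup_{\K'}|F|\big)^{1-\omega}.
\]
\end{lemma}
\begin{proof}
In one variable, with a segment in place of $\J$, this is the two-constants
theorem \citep[Section~4.3]{Ransford95} on a bounded convex domain slit
along the segment. Apply it in $\beta$ for each $s\in[0,1]$, and then in $s$
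for each $\beta$.
\end{proof}

\begin{lemma}[Extrapolation]\label{lem:extra}
Let $c_l=(-1)^{l-1}\binom Ml$. If $G$ is holomorphic near the disk
$|t|\le L^{-10}$, then
\[
 \Big|G(0)-\sum_{l=1}^Mc_lG(l\eta)\Big|\le e^{-3L/4}\sup_{|t|\le L^{-10}}|G(t)| .
\]
\end{lemma}
\begin{proof}
The left side is the modulus of an $M$th difference, so it is at most
$\eta^M\max_{[0,M\eta]}|G^{(M)}|$. By Cauchy's estimate this is at most
$(2M\eta L^{10})^M\sup|G|$. Finally, $\eta^M\le e^{-L}$ and $M\log L=o(L)$.
\end{proof}

\section{Edge estimates for real parameters}\label{sec:real}
Throughout this section $(\beta,s)\in\J$. Let $A=n^{1/6}(2\sqrt n-H)$, whose
eigenvalues are $-a_j$. Extend $v\in\R^n$ by zero and put
$\mathcal D(v)=h^{-2}\sum_{i\ge1}(v_{i+1}-v_i)^2$. The noise variables are
\[
 \xi_i=n^{1/6}(d_i-\E d_i),\qquad \gamma_i=n^{1/6}(b_i-\mu_i),
\]
taken to be zero when the entry does not exist. The first lemma is a
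localized version of the quadratic form method of \citet{RRV11} and
\citet{LR10}.

\begin{lemma}[Quadratic form bound]\label{lem:form}
There is an event $\G_L$, of probability at least $1-Ce^{-L}$, on which the
following hold.
\begin{enumerate}
\item[(i)] There is a union $E$ of at most $CL^{2/3}$ intervals, each of at
most $2+L^{-1/3}/h$ integers, such that for all $v$,
\[
 \langle v,Av\rangle\ge c\,\mathcal D(v)
 +\sum_i\big(chi-CL^{1/3}-CL^{2/3}\mathbf1_E(i)\big)v_i^2 .
\]
\item[(ii)] For $i\le m$, we have
$|h\sum_{j\le i}\xi_j|+|h\sum_{j\le i}\gamma_j|\le L^2$.
\item[(iii)] If $n\ge L^{9/8}$, then $|b_i-\mu_i|\le\sqrt n/4$ for all $i$.
If $n<L^2$, then $b_i\ge e^{-2L}$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (iii) follows from union bounds. We use the sub-Gaussian tail for the
first statement, and for the second the fact that a chi variable with
parameter at least one is below $t$ with probability at most $Ct$.

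With $\mu_0=\mu_n=0$, the form $\langle v,(A+s)v\rangle$ has mean
\[
 n^{1/6}\sum_{i<n}\mu_i(v_{i+1}-v_i)^2
 +n^{1/6}\sum_i(2\sqrt n-\mu_{i-1}-\mu_i)v_i^2 .
\]
By \eqref{eq:mu}, the second sum is at least $\frac12\sum hi\,v_i^2$, and
$n^{1/6}\mu_i\ge h^{-2}/2$ for $i\le n/4$. For $i>n/4$ we have
$h^{-2}<4hi$, so the second sum controls the remaining terms of
$\mathcal D(v)$. Hence the mean is at least
$c_1(\mathcal D(v)+\sum hi\,v_i^2)$ for an absolute constant $c_1>0$.

The random part is $-\sum\xi_iv_i^2-2\sum\gamma_iv_iv_{i+1}$. Cut
$\mathbb N$ into consecutive blocks $I_1,I_2,\dots$ of
$q=\lceil L^{-1/3}/h\rceil$ integers, and put $\varrho=qh$. Then
$L^{-1/3}\le\varrho\le1$, and $\varrho\le2L^{-1/3}$ if $q\ge2$. Define
\[
 \theta_j=\varrho^{-1/2}\max_{i\in I_j}
 \Big(\Big|h\sum_{l\in I_j,\,l\le i}\xi_l\Big|
 +\Big|h\sum_{l\in I_j,\,l\le i}\gamma_l\Big|\Big).
\]
These variables are independent, and Doob's inequality gives
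$\E e^{\theta_j^2/C_1}\le C$ for some $C_1$. Therefore
\[
 \E\exp\big((\theta_j^2/C_1-2\log(j+1))_+\big)\le1+C(j+1)^{-2}.
\]
By Markov's inequality, with probability at least $1-Ce^{-L}$,
\begin{equation}\label{eq:energy}
 \sum_j\big(\theta_j^2/C_1-2\log(j+1)\big)_+\le L .
\end{equation}
Let $\G_L$ be the event that \eqref{eq:energy} and (iii) hold. At most
$CL^{13/12}$ blocks meet $[1,m]$, and each has $\theta_j\le C\sqrt L$. This
gives (ii).

Let $I_j^+$ be $I_j$ together with the next integer. Put
$m_j=\sum_{I_j^+}v_i^2$, and let $e_j$ be the part of $\mathcal D(v)$ with
$i\in I_j$. The sequences $v_i^2$ and $v_iv_{i+1}$ have total variation at
most $Ch\sqrt{m_je_j}$ on $I_j$, and are bounded there by
$m_j/q+Ch\sqrt{m_je_j}$. Summation by parts bounds the contribution of
$I_j$ to the random part by
$C\theta_j\sqrt\varrho\,(m_j/\varrho+\sqrt{m_je_j})$. The last term can be
omitted when $q=1$. In both cases the contribution is at most
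\[
 \tfrac12c_1e_j+C\big(\theta_jL^{1/6}+\theta_j^2L^{-1/3}\big)m_j .
\]
Call $j$ exceptional if its term in \eqref{eq:energy} exceeds $L^{1/3}$.
There are at most $L^{2/3}$ such $j$; let $E$ be the union of their sets
$I_j^+$. For large $L$, the coefficient of $m_j$ is at most
\[
 \tfrac14c_1(j-1)L^{-1/3}+CL^{1/3}+CL^{2/3}\mathbf1_{\{j\text{ exceptional}\}} .
\]
Each $i$ lies in at most two sets $I_j^+$, and for these
$hi\ge(j-1)L^{-1/3}$. Summing over $j$ proves (i).
\end{proof}

\begin{lemma}[Counting bounds]\label{lem:count}
There is $C_0$ such that, on $\G_L$,
\[
 a_1\le C_0L^{2/3},\qquad N(-3L^{1/3})\le C_0L^{2/3},\qquad
 \Xi(a)\le C_0L^{2/3}.
\]
In particular, $\Pp(a_1>t)+\Pp(\Xi(a)>t)\le Ce^{-ct^{3/2}}$ for $t>0$.
\end{lemma}
\begin{proof}
The first bound is immediate from Lemma~\ref{lem:form}(i). For the others
we show that
\begin{equation}\label{eq:count}
 N(-Y)\le C(Y+L^{1/3})(Y+L^{2/3})^{1/2},\qquad Y\ge0 .
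\end{equation}
Put $Y'=Y+L^{2/3}$ and $S=E\cup\{i:hi\le C_2(Y+L^{1/3})\}$. Choose $C_2$ so
that the coefficient of $v_i^2$ in Lemma~\ref{lem:form}(i) exceeds $Y$
outside $S$. Then
\[
 \langle v,Av\rangle-Y\|v\|^2\ge c\,\mathcal D(v)-CY'\sum_{i\in S}v_i^2 .
\]
Let $q'=\lceil\epsilon/(h\sqrt{Y'})\rceil$, with $\epsilon$ a small
constant. For every $i\in S$, require $v$ to vanish at the first multiple of
$q'$ that is at least $i$. If $q'=1$, then $v=0$ on $S$. Otherwise
Cauchy--Schwarz gives
$\sum_Sv_i^2\le(q'h)^2\mathcal D(v)\le4\epsilon^2\mathcal D(v)/Y'$. Thus
$A\ge Y$ on this subspace, and $N(-Y)$ is at most its codimension. An
interval of $r$ integers imposes at most $r/q'+2$ conditions. Summing over
the intervals of $S$ gives \eqref{eq:count}. Finally,
$\Xi(a)\le1+\int_0^\infty N(-Y)\,2Y(1+Y^2)^{-2}\,dY$.
\end{proof}

Let $H'$ be the top $m\times m$ block of $H$. Define $a_j'$ and $N'(y)$ from
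$n^{1/6}(H'-2\sqrt n)$ in the same way as $a_j$ and $N(y)$. The next lemma
rests on exponential decay of edge eigenvectors; see \citet{Zhong19} for
estimates of this kind.

\begin{lemma}[Truncation]\label{lem:trunc}
For each $y\in[-2L^{1/3},2L]$, with probability at least $1-Ce^{-L}$,
\[
 N(y)=N'(y),\qquad \min_j|a_j'-y|\ge e^{-2L},\qquad
 \min_j|a_j-y|\ge e^{-3L}.
\]
\end{lemma}
\begin{proof}
We first show that, on $\G_L$,
\begin{equation}\label{eq:close}
 a_j-e^{-3L}\le a_j'\le a_j\qquad\text{whenever }a_j>-3L^{1/3}.
\end{equation}
The upper bound is interlacing, and holds for all $j\le m$. For the lower
bound we may assume $m<n$. Then $hL^{1/3}\le1$ and $n^{1/6}b_i\le2h^{-2}$.
For real sequences $f,v$ and $\Lambda\in\R$,
\begin{equation}\label{eq:ims}
 \langle fv,(A-\Lambda)fv\rangle=\langle f^2v,(A-\Lambda)v\rangle
 +n^{1/6}\sum_ib_i(f_{i+1}-f_i)^2v_iv_{i+1}.
\end{equation}
Let $v$ be a unit eigenvector with eigenvalue $\Lambda<3L^{1/3}$, and take
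$f_i=\exp(L^{1/3}hi)$. The right side of \eqref{eq:ims} is at most
$CL^{2/3}\|fv\|^2$. Lemma~\ref{lem:form}(i) then gives
$\sum_i(chi-CL^{2/3})f_i^2v_i^2\le0$. The negative terms have total size at
most $e^{CL}$, and the coefficient exceeds one when $hi\ge T-2$. Hence
\[
 \sum_{hi\ge T-2}v_i^2\le\exp\big(CL-2L^{1/3}(T-2)\big)\le\exp(-L^{13/12}).
\]
Now let $v$ be a unit vector in the span of the lowest $j$ eigenvectors,
where $j\le C_0L^{2/3}$. Its restriction to $hi\ge T-2$ has norm at most
$e^{-4L}$. Apply \eqref{eq:ims} with $\Lambda=-a_j$ and
$f_i=\min(1,(T-hi)_+)$. Since $\langle v,(A+a_j)v\rangle\le0$ and
$\|(A+a_j)v\|\le CL^{2/3}$, we get
$\langle fv,(A+a_j)fv\rangle\le CL^{2/3}e^{-4L}$. The vector $fv$ is
supported in $[1,m]$ and $\|fv\|^2\ge1/2$. The min-max principle gives
\eqref{eq:close}.

The average of $d_1,\dots,d_m$ is independent of their differences and of
the $b_i$, and it translates all $a_j'$. After multiplication by $n^{1/6}$
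its variance is $2/(\beta hm)$. So each $a_j'$ has a density bounded by $L$.
On $\G_L$, only indices $j\le C_0L^{2/3}$ can have $|a_j'-y|<e^{-2L}$. A
union bound gives the second assertion, and \eqref{eq:close} gives the
other two.
\end{proof}

\section{Counting with a complex phase}\label{sec:phase}
\subsection{The unitary bound}
\begin{proof}[Proof of Proposition~\ref{prop:unitary}]
Work in $L^2((0,\infty),\,t^{\varepsilon-1}dt/\Gamma(\varepsilon))$. For
$\Imm z>0$ let $e_z(t)=e^{\ii zt}$. These vectors span a dense subspace, and
\[
 \langle e_z,e_w\rangle=\big(-\ii(z-\bar w)\big)^{-\varepsilon}.
\]
Define, for $u\in\R$,
\[
 \mathsf T_ue_z=e_{z+u},\qquad
 \mathsf D_ue_z=e^{\varepsilon u/2}e_{e^uz},\qquad
 \mathsf Se_z=z^{-\varepsilon}e_{-1/z}.
\]
The first two are the unitary groups of modulations and dilations. The map
$\mathsf S$ also preserves inner products. Indeed, $\langle\mathsf
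Se_z,\mathsf Se_w\rangle$ and $\langle e_z,e_w\rangle$ are holomorphic in
$(z,\bar w)$ and agree when $z=w$. Thus $\mathsf S$ extends to an isometry.

The recursion for $r_i$ reads
\[
 e_{r_1}=\mathsf T_{\lambda-d_1}e_\zeta,\qquad
 \mathsf T_{\lambda-d_{i+1}}\mathsf D_{\log b_i^2}\mathsf S\,e_{r_i}
 =(r_i/b_i)^{-\varepsilon}e_{r_{i+1}} .
\]
Since $\|e_\zeta\|\,\|e_{-\bar\zeta}\|=(2\Imm\zeta)^{-\varepsilon}$, we obtain
\[
 e^{-\varepsilon\ell(y)}=e^{-\ii\pi\varepsilon/2}\,
 \frac{\langle\mathsf T_{\lambda-d_m}\mathsf D_{\log b_{m-1}^2}\mathsf S\cdots
 \mathsf D_{\log b_1^2}\mathsf S\,\mathsf T_{\lambda-d_1}e_\zeta,\,e_{-\bar\zeta}\rangle}
 {\|e_\zeta\|\,\|e_{-\bar\zeta}\|}.
\]
Complex conjugation gives a formula of the same type for
$e^{-\varepsilon\overline{\ell(y)}}$. Taking tensor products, we see that
$W$ is a matrix coefficient, between unit vectors, of a product of
isometries. In particular $|W|\le1$. Each of the variables $d_i$ and
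$\log b_i^2$ occurs in exactly one factor, as the parameter of a strongly
continuous unitary group.

For such a group $U(u)$ and a finite complex measure $\nu$, Stone's theorem
gives $\|\int U(u)\,\nu(du)\|\le\sup_{\xi\in\R}|\int e^{\ii\xi u}\nu(du)|$. By
Fubini's theorem, $|\E_{\beta,s}W|$ is therefore at most the product of the
suprema of the moduli of the characteristic functions of these variables.

For $d_i$ the characteristic function is
$\exp(\ii\xi n^{-1/6}s-\xi^2/\beta)$. Its modulus is at most
$\exp\big(n^{-1/3}(\Imm s)^2/(4\Ree\beta^{-1})\big)$.

For $\log b_i^2$ it is $(\beta/2)^{-\ii\xi}\Gamma(\alpha+\ii\xi)/\Gamma(\alpha)$,
with $\alpha=\beta k/2$ and $k=n-i$. Let $\phi(\xi)$ be the logarithm of its
modulus, so $\phi(0)=0$. On a half-plane $\Ree z\ge c$ we have
$\Gamma'(z)/\Gamma(z)=\log z+O(1/|z|)$. Hence, with constants depending on $\K$,
\[
 \phi'(\xi)=\arg\alpha-\arg(\alpha+\ii\xi)+O(1/k),\qquad
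 \operatorname{sgn}(\xi)\,\phi'(\xi)\le-c\min(1,|\xi|/k)+C/k .
\]
For large $k$ the last expression is positive only on a bounded set of
$\xi$, so $\phi\le C/k$. For the finitely many other $k$, we bound $e^\phi$
by the $L^1$ norm of the density in \eqref{eq:entries}. Multiplying these
bounds proves the proposition.
\end{proof}

For the value of $m$ fixed in Section~\ref{sec:prelim}, we have
$mh\le T+1$ and $\sum_{i<m}(n-i)^{-1}\le C\log L$. Thus
\begin{equation}\label{eq:unitary}
 \sup_\K|\E_{\beta,s}W|\le\exp(C_\K L^{3/4}).
\end{equation}

\subsection{The phase and the counting function}
We now choose the boundary parameter in \eqref{eq:phase} to be
\[
 \zeta=\frac{\ii\kappa\sqrt n}{h-\ii\kappa},\qquad \kappa=\exp(-L^9),
 \qquad\text{and put}\quad \vartheta=2\arctan(\kappa/h).
\]

\begin{lemma}[The phase counts eigenvalues]\label{lem:phase}
For $(\beta,s)\in\J$ and each $y\in[-2L^{1/3},2L]$, with probability at
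least $1-Ce^{-L}$,
\[
 |\ell(y)|\le L^{10},\qquad |\Imm\ell(y)-\vartheta-\pi N(y)|\le e^{-L}.
\]
\end{lemma}
\begin{proof}
We work on the intersection of $\G_L$ with the event in
Lemma~\ref{lem:trunc}. Only $H'$ is involved, so in this proof we set
$b_0=b_m=\sqrt n$.

\emph{Transfer matrices.} For $|y|\le3L$, consider solutions of
\[
 b_i\varphi_{i+1}+b_{i-1}\varphi_{i-1}+d_i\varphi_i=\lambda\varphi_i,
 \qquad 1\le i\le m .
\]
Put $\psi_i=b_i(\varphi_{i+1}-\varphi_i)/(h\sqrt n)$ and
$V_i=n^{1/6}(\lambda-d_i-b_i-b_{i-1})$. The equation becomes
$\psi_i-\psi_{i-1}=hV_i\varphi_i$. Let $W_i=h\sum_{j\le i}V_j$, with
$W_0=0$. By \eqref{eq:mu} and Lemma~\ref{lem:form}(ii), $|W_i|\le L^3$.
Define $\chi_0=\psi_0$ and $\chi_{i+1}=\psi_i-W_i\varphi_{i+1}$. Then
$\psi_i=\chi_i+W_i\varphi_i$, and for $0\le i\le m$,
\[
 \binom{\varphi_{i+1}}{\chi_{i+1}}
 =\left[I+\frac{h\sqrt n}{b_i}
 \begin{pmatrix}W_i&1\\-W_i^2&-W_i\end{pmatrix}\right]
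 \binom{\varphi_i}{\chi_i}.
\]
The last matrix has square zero, so each step is inverted by changing its
sign. If $n\ge L^2$, then $\sqrt n/4\le b_i\le2\sqrt n$ for $i\le m$, and
each step is within $8L^6h$ of the identity. If $n<L^2$, there are at most
$L^2+1$ steps, each of norm at most $e^{3L}$. In either case the linear map
$(\varphi_0,\psi_0)\mapsto(\varphi_{m+1},\psi_m)$ and its inverse have norm
at most $e^P$, where $P=L^8$.

\emph{A lower bound for the determinant.} Let $\varphi$ be the solution
with $\varphi_0=0$ and $\psi_0=1$, so that $\varphi_1=h$. Put
\[
 D(y)=\varphi_{m+1}=\frac{h\det(\lambda-H')}{\sqrt n\,b_1\cdots b_{m-1}} .
\]
Its zeros are the $a_j'$. Differentiating the recursion in $y$ and summing
gives
\begin{equation}\label{eq:wronskian}
 D\,\partial_y\psi_m-\psi_m\,\partial_yD=h\sum_{i=1}^m\varphi_i^2\ge L^{-33}.
\end{equation}
If $h\ge L^{-11}$, the inequality follows from the term $i=1$. Otherwise,
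for $hi\le L^{-10}$, the product of the first $i$ steps is within $CL^{-4}$
of the identity. Then $\psi_i\ge1/2$ and $\varphi_i\ge hi/4$ in this range,
which again suffices.

The vector $(\psi_m,D)$ has length between $e^{-P}$ and $e^P$. By
\eqref{eq:wronskian}, it rotates in a fixed direction as $y$ increases, at
speed at least $e^{-3P}$. If $|D(y)|\le e^{-5P}$, then $D$ has a zero within
$2e^{-P}$ of $y$. This contradicts Lemma~\ref{lem:trunc}. Thus
$e^{-5P}\le|D(y)|\le e^P$ at the given $y$.

\emph{The boundary perturbation.} Let $\tilde\varphi$ be the solution with
$\tilde\varphi_{m+1}=0$ and $\tilde\psi_m=-1$. Then $\tilde\varphi_0=D$ and
\[
 (\lambda-H')^{-1}_{ij}=\frac{\varphi_i\tilde\varphi_j}{h\sqrt n\,D},\qquad i\le j .
\]
Let $\mathsf G$ be the $2\times2$ submatrix of this inverse with indices
$1,m$. The formula gives
\[
 \mathsf M:=\frac{\sqrt n\,\mathsf G-I}{h}
 =\frac1D\begin{pmatrix}\tilde\psi_0&1\\1&-\psi_m\end{pmatrix},
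 \qquad \|\mathsf M\|\le2e^{6P}.
\]
We have $r_1\cdots r_{m-1}(r_m+\zeta)=\det(\lambda-H')\det(I+\zeta\mathsf G)$
and $I+\zeta\mathsf G=h(I+\ii\kappa\mathsf M)/(h-\ii\kappa)$. Since
$\Imm\zeta=\kappa h\sqrt n/(h^2+\kappa^2)$, it follows that
\begin{equation}\label{eq:expell}
 e^{\ell(y)}=\frac{D(y)}{2\kappa}\,e^{\ii\vartheta}\det(I+\ii\kappa\mathsf M).
\end{equation}
This identity holds for all $\kappa>0$. As $\kappa\downarrow0$, the $r_i$
tend to the pivots of $\lambda-H'$, which are almost surely nonzero. So
$\Imm\ell(y)\to\pi N'(y)$ by Sylvester's law of inertia. Continuity in
$\kappa$ now gives
\[
 \Imm\ell(y)=\pi N'(y)+\vartheta+\operatorname{tr}\arctan(\kappa\mathsf M).
\]
For our choice of $\kappa$, we have $\kappa\|\mathsf M\|\le e^{-2L}$. Both
assertions follow, using \eqref{eq:expell} for the real part and
$N'(y)=N(y)\le C_0L^{2/3}$ for the imaginary part.
\end{proof}

\subsection{Rectangle probabilities}
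Put $K=\lceil C_0L^{2/3}\rceil+p$. A \emph{rectangle} $\mathsf r$ consists
of an integer $0\le k\le K$ and numbers
\[
 -2L^{1/3}\le y\le t_1\le t_1'\le\dots\le t_k\le t_k'\le2L .
\]
For real parameters, its probability is
\[
 \pi_n(\mathsf r)=\Pp\big(N(y)=k,\text{ and each }(t_i,t_i']
 \text{ contains one point}\big).
\]

\begin{proposition}[Approximation of rectangle probabilities]\label{prop:rect}
There are functions $F_{\mathsf r}$, holomorphic on $\Omega$ and measurable
in $\mathsf r$, such that
\[
 \sup_\J|F_{\mathsf r}-\pi_n(\mathsf r)|\le e^{-L/2},\qquad
 \sup_\K|F_{\mathsf r}|\le\exp(C_\K L^{5/6}).
\]
\end{proposition}
\begin{proof}
When $N(y)\le K$, the indicator of the rectangle event equals
\[
 \mathcal P(N)=\prod_{0\le j\le K,\ j\ne k}\frac{N(y)-j}{k-j}\;
 \prod_{i=1}^k\big(N(t_i)-N(t_i')\big).
\]
This polynomial has degree at most $2K$, and the absolute values of its
coefficients sum to at most $2^K(K+1)!$. Define
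\[
 N_\varepsilon(t)=\frac1\pi\left(
 \frac{e^{-\varepsilon\overline{\ell(t)}}-e^{-\varepsilon\ell(t)}}{2\ii\varepsilon}
 -\vartheta\right),\qquad
 \Psi=\sum_{l=1}^Mc_l\,\mathcal P(N_{l\eta}),\qquad
 F_{\mathsf r}=\E_{\beta,s}\Psi .
\]
The variable $\Psi$ is a linear combination of products $W$ as in
Proposition~\ref{prop:unitary}. The absolute values of its coefficients sum
to at most
\[
 2^M\,2^K(K+1)!\,(C/\eta)^{2K}\le\exp(CL^{5/6}).
\]
So $|\Psi|\le\exp(CL^{5/6})$ pathwise, and \eqref{eq:unitary} gives the bound
on $\K$. The densities \eqref{eq:entries} are holomorphic in $L^1$ and
$\Psi$ does not depend on $(\beta,s)$, so $F_{\mathsf r}$ is holomorphic.

Let $(\beta,s)\in\J$. Outside an event of probability $CKe^{-L}$, we have
$N(y)\le K$, and the conclusions of Lemma~\ref{lem:phase} hold at all $2k+1$
arguments. The function $N_\varepsilon(t)$ is entire in $\varepsilon$, with
$N_0(t)=(\Imm\ell(t)-\vartheta)/\pi$. On this good event it is bounded by
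$CL^{10}$ for $|\varepsilon|\le L^{-10}$. Hence
$|\mathcal P(N_\varepsilon)|\le e^{CK\log L}$ on that disk, and
Lemma~\ref{lem:extra} gives
\[
 |\Psi-\mathcal P(N_0)|\le e^{-3L/4+CK\log L},\qquad
 |\mathcal P(N_0)-\mathcal P(N)|\le e^{-L+CK\log L}.
\]
The bad event contributes at most $CKe^{-L}\exp(CL^{5/6})$, by the pathwise
bound on $\Psi$. The total error is at most $e^{-L/2}$.
\end{proof}

\section{From rectangles to arbitrary events}\label{sec:janossy}
We reduce $\Pi_n$ to rectangle probabilities by using the explicit
conditional law of the top points given the others. In the bulk, this Gibbs
structure was developed by \citet{DHLM21}. Here we need it only for finite
$n$. We keep the hypotheses of Proposition~\ref{prop:approx}, and take
$(\beta,s)\in\J$ unless stated otherwise. For a configuration $z$, put
\[
 U_z(u)=\sum_j\log|u-z_j|-Q(u-s),\qquad
 G_z(w)=\exp\Big(\beta\sum_iU_z(w_i)\Big).
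\]

\begin{lemma}[Pinning preserves rare events]\label{lem:pin}
Let $\mathcal B$ be a Borel set of configurations that is stable under
adding points. For $x\in[-R_0,R_0]^p$,
\[
 \Pi_n(\beta,s;x,\mathbf1_{\mathcal B})\le C\,\Pp(a\in\mathcal B)^{1/2}.
\]
\end{lemma}
\begin{proof}
For real $u$,
\[
 \frac12\int_{-1}^1\log|u+t|\,dt\ge\log|u|-\frac C{1+u^2}.
\]
Since $Q''\le1/2$, the average of $U_z$ over $[x_i-1,x_i+1]$ is at least
$U_z(x_i)-C\Xi(z)$. The average of $\log\Delta$ over the cube
$x+[-1,1]^p$ is at least $-C$. Jensen's inequality gives
\[
 G_z(x)\le e^{C\Xi(z)}\int_{x+[-1,1]^p}\Delta(x')^\beta G_z(x')\,dx' .
\]
Insert this in \eqref{eq:Pi}. The number of $p$-tuples of points of $a$ in
the cube is at most $C\,\Xi(a)^p$. So the result is at most
$C\,\E[\Xi(a)^pe^{C\Xi(a)};\,a\in\mathcal B]$. Conclude by Cauchy--Schwarz
and Lemma~\ref{lem:count}.
\end{proof}

Fix $y\in[-R-1,-R]$ and $k\le K$. The Janossy density of the half-line
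$(y,\infty)$ is
\[
 J(w)=J_k^y(w)=(n)_k\int_{(-\infty,y]^{n-k}}f_n(w,z)\,dz,
 \qquad w\in(y,\infty)^k,
\]
with $J=0$ if $k>n$. It factors as
\begin{equation}\label{eq:janossy}
 J(w)=\Delta(w)^\beta g(w),\qquad g(w)=\int G_z(w)\,\mu(dz),
\end{equation}
where $\mu$ is a positive measure on $(-\infty,y]^{n-k}$. For symmetric
$F\ge0$,
\begin{equation}\label{eq:mass}
 \int\mu(dz)\,F(z)\int_{(y,\infty)^k}\Delta(w)^\beta G_z(w)\,dw
 =k!\,\E[F(a_{k+1},\dots,a_n);\,N(y)=k].
\end{equation}
For such $z$, we continue $U_z$ holomorphically to $\Ree u>y$.

Let $\delta=1/(K+1)$. In the next two lemmas $k\ge1$, the vector $w$ is in
increasing order, and $p$ of its indices are marked. We write $\Delta_*(w)$
for the product $\Delta(w)$ with the pairs of marked indices omitted.

\begin{lemma}[Pointwise domination]\label{lem:dom}
Let $w\in[y+\delta,L+\frac12]^k$, $z\in(-\infty,y]^{n-k}$ and
$\tau=L^{-7}/\Xi(z)$. If $v\in\C^k$ and $\max|v_i|\le\tau$, then
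\[
 \Delta_*(w)^\beta|G_z(w+v)|\le e^2\big(L^8\Xi(z)\big)^{K+p^2}
 \int_{(y,\infty)^k}\Delta(w')^\beta G_z(w')\,dw' .
\]
\end{lemma}
\begin{proof}
On the region $y+\delta/2\le\Ree u\le L+1$, $|\Imm u|\le1$, we have
$1+z_j^2\le CL^2\delta^{-2}|u-z_j|^2$. Hence $|U_z''|\le L^4\Xi(z)$ and
$|U_z'(u)-U_z'(w_1)|\le3L^5\Xi(z)$ there. It follows that
\begin{equation}\label{eq:linear}
 \Big|\log\frac{G_z(w+v)}{G_z(w)}-\beta U_z'(w_1)\sum_iv_i\Big|\le1
 \qquad\text{if }\max|v_i|\le2\tau .
\end{equation}
Put $\sigma=\tau$ if $U_z'(w_1)\ge0$, and $\sigma=-2\tau$ otherwise. Let $w'$
range over the box
\[
 w_i'\in w_i+\sigma+\frac\tau{2k}\,[2i-1,\,2i],\qquad 1\le i\le k .
\]
Every displacement $w_i'-w_i$ has modulus between $\tau$ and $2\tau$, and
points in the direction of $U_z'(w_1)$. By \eqref{eq:linear},
$|G_z(w+v)|\le e^2G_z(w')$ whenever $\max|v_i|\le\tau$. Passing from $w$ to
$w'$ increases each pair distance by at least $\tau/(2k)$. As $\beta\le2$,
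this gives $\Delta_*(w)^\beta\le(2k/\tau)^{p^2}\Delta(w')^\beta$. Average
over the box, whose volume is $(\tau/2k)^k$.
\end{proof}

The next lemma recovers $g(w)$ from averages over boxes in which the points
are farther apart than in $w$. This keeps the Vandermonde factor under
control even when $w$ has clusters. Set
\[
 \mathsf B_l=\prod_{i=1}^k\big(w_i+l\eta\,[2i-1,\,2i]\big),\qquad
 \widehat g(w)=\sum_{l=1}^M\frac{c_l}{|\mathsf B_l|}\int_{\mathsf B_l}g(w')\,dw' .
\]
For $w'\in\mathsf B_l$ and $i<j$,
\begin{equation}\label{eq:spread}
 w_j'-w_i'\ge w_j-w_i+\eta .
\end{equation}

\begin{lemma}[Extrapolation of the Janossy density]\label{lem:janossy}
For $w\in[y+\delta,L]^k$,
\[
 \Delta_*(w)^\beta\,|g(w)-\widehat g(w)|\le e^{-L/2}.
\]
\end{lemma}
\begin{proof}
The difference $g(w)-\widehat g(w)$ is the integral of
\[
 G_z(w)-\sum_{l=1}^Mc_lG_z(w+l\eta u)
\]
against $\mu(dz)$ and the uniform law of $u$ on $\prod_i[2i-1,2i]$.

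If $\Xi(z)\le L$, then $|tu_i|\le\tau$ for $|t|\le L^{-10}$. Apply
Lemma~\ref{lem:extra} to $t\mapsto G_z(w+tu)$, and then use
Lemma~\ref{lem:dom} and \eqref{eq:mass}. After multiplication by
$\Delta_*(w)^\beta$, these $z$ contribute at most
$e^{-3L/4}e^2L^{9(K+p^2)}K!$.

If $\Xi(z)>L$, we bound the terms separately. By \eqref{eq:spread},
$\Delta_*(w)\le\Delta_*(w+l\eta u)$. Apply Lemma~\ref{lem:dom} at the point
$w+l\eta u$ with $v=0$. By \eqref{eq:mass}, these $z$ contribute at most
\[
 2^Me^2K!\,\E\big[(L^8\Xi(a))^{K+p^2};\,\Xi(a)>L\big].
\]
We have $t^{K+p^2}\le e^t$ for $t\ge L$, so Lemma~\ref{lem:count} bounds this
by $\exp(-cL^{3/2})$. Since $K\log L=o(L)$, the two contributions add up to
at most $e^{-L/2}$.
\end{proof}

\begin{proposition}[Reduction to rectangles]\label{prop:reduce}
There are complex measures $\nu_\beta$ on rectangles, defined for
$\Ree\beta>0$ and not depending on $n$ or $s$, such that
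\begin{equation}\label{eq:reduce}
 \Big|\Pi_n(\beta,s;x,\Phi)-\int\pi_n(\mathsf r)\,\nu_\beta(d\mathsf r)\Big|
 \le e^{-L/3},\qquad(\beta,s)\in\J .
\end{equation}
They are holomorphic in $\beta$ in total variation, and
$\|\nu_\beta\|\le\exp(C_\K L^{5/6})$ on compact sets, uniformly in $x$ and
$\Phi$.
\end{proposition}
\begin{proof}
Put $y_j=-R-j\delta$ for $0\le j\le K+1$. Suppose that $z$ has at most $K-p$
points above $-R-1$ and none above $L$. Then one of the intervals
$(y_j,y_{j-1}]$, $1\le j\le K+1$, contains no point of $z$. By
Lemmas~\ref{lem:count} and~\ref{lem:pin}, all other $z$ contribute at most
$Ce^{-L/2}$ to \eqref{eq:Pi}. Splitting according to the first empty
interval gives, up to this error,
\begin{equation}\label{eq:split}
 \Pi_n\approx\sum_{j=1}^{K+1}\sum_{k=p}^K\frac1{(k-p)!}
 \int_{(y_{j-1},L]^{k-p}}\Phi(u)\,\mathbf1_j(u)\,
 \Delta(x)^{-\beta}J_k^{y_j}(x,u)\,du .
\end{equation}
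Here $\mathbf1_j(u)$ indicates that $u$ meets each of the first $j-1$
intervals. For $k=0$, the Janossy density is already a rectangle
probability.

For $k\ge1$, let $w$ be the increasing rearrangement of $(x,u)$, with the
points of $x$ marked, and take $y=y_j$. Then $w\in[y+\delta,L]^k$ and
$\Delta(x)^{-\beta}J(w)=\Delta_*(w)^\beta g(w)$. The total volume in
\eqref{eq:split} is at most $(K+1)^2(2L)^K$. By Lemma~\ref{lem:janossy}, we
may replace $g$ by $\widehat g$ and keep the total error below $e^{-L/3}$.

It remains to express $\Delta_*(w)^\beta\widehat g(w)$ through rectangles.
It equals
\[
 \sum_{l=1}^M\frac{c_l}{|\mathsf B_l|}\int_{\mathsf B_l}\Theta(w')J(w')\,dw',
 \qquad \Theta(w')=\left(\frac{\Delta_*(w)}{\Delta(w')}\right)^{\beta}.
\]
Write $\mathsf B_l=\prod_i[\alpha_i,\alpha_i']$, and apply the fundamental
theorem of calculus to $\Theta$ in each variable. The sides of $\mathsf B_l$
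are disjoint, so the integral of $J$ over any sub-box is a rectangle
probability. We get
\[
 \int_{\mathsf B_l}\Theta J=\sum_{I\subset\{1,\dots,k\}}
 \int_{\prod_{i\in I}[\alpha_i,\alpha_i']}\partial_I\Theta(t)\,
 \pi_n(y;t_1,\alpha_1',\dots,t_k,\alpha_k')\prod_{i\in I}dt_i ,
\]
where $\partial_I=\prod_{i\in I}\partial_i$ and $t_i=\alpha_i$ for
$i\notin I$. These formulas define $\nu_\beta$. The parameter $\beta$ enters
only through $\Theta$, which is defined and holomorphic for $\Ree\beta>0$.

By \eqref{eq:spread}, $\Delta_*(w)/\Delta(w')\le\eta^{-p^2}$ on
$\mathsf B_l$. On the complex polydisk of radius $\eta/(4k^2)$ about a point
of $\mathsf B_l$, the continuation of $\log\Delta$ changes by at most one.
For $\beta$ in a compact subset of the half-plane, Cauchy's estimate gives
\[
 |\partial_I\Theta|\le(4k^2/\eta)^{|I|}\exp(C_\K L^{1/6}).
\]
Each side of $\mathsf B_l$ has length between $\eta$ and $M\eta$. Therefore
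\[
 \|\nu_\beta\|\le(K+1)^2(2L)^K\,2^M\,\eta^{-K}\,(1+4K^2M)^K\exp(C_\K L^{1/6})
 \le\exp(C_\K'L^{5/6}).
\]
The bounds on $\partial_I\Theta$ are pointwise and locally uniform in
$\beta$, so they also give holomorphy in total variation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Take $F_L(\beta,s)=\int F_{\mathsf r}(\beta,s)\,\nu_\beta(d\mathsf r)$. By
Propositions~\ref{prop:rect} and~\ref{prop:reduce}, it is holomorphic and
has the required bound on compact sets. Its error on $\J$ is at most
$e^{-L/3}+e^{-L/2}\exp(CL^{5/6})\le e^{-L/4}$.
\end{proof}

\section{Continuation and proofs of the main results}\label{sec:completion}
\begin{proposition}[Uniform convergence]\label{prop:limit}
Fix $p$, $R_0$ and a compact $\K\subset\Omega$, and let $R\ge R_0$. Then
\begin{equation}\label{eq:uniform}
 |\Pi_n(\beta,s;x,\Phi)|\le\exp(C_\K R^{5/2})
\end{equation}
for all $n\ge p+2$, $(\beta,s)\in\K$, $x\in[-R_0,R_0]^p$ and $R$-local $\Phi$.
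As $n\to\infty$, $\Pi_n$ converges to a limit $\Pi$, uniformly over these
$(\beta,s)$, $x$ and $\Phi$.
\end{proposition}
\begin{proof}
Let $L_*=\lceil\max(L_0,R^3)\rceil$. By Proposition~\ref{prop:approx} and
Lemma~\ref{lem:two}, for integers $L\ge L_*$,
\[
 \sup_\K|F_{L+1}-F_L|\le2\exp\big(-\omega L/4+C_{\K'}(L+1)^{5/6}\big)
 \le C_\K e^{-\omega L/8}.
\]
So $F_L$ converges locally uniformly on $\Omega$. Its limit is holomorphic
and equals $\Pi_n$ on $\J$. By Lemma~\ref{lem:two}, it equals $\Pi_n$ on all
of $\Omega$. Summing the differences and adding $F_{L_*}$ gives
\eqref{eq:uniform}.

Now fix $(\beta,s)\in\J$ and $L\ge L_*$. The event defining
$\pi_n(\mathsf r)$ says that $(a_1,\dots,a_{k+1})$ lies in a product of
intervals. This vector converges in law. Its limiting marginals have no
atoms, by the last assertion of Lemma~\ref{lem:trunc} applied with
arbitrarily large accuracy parameters. Hence the joint distribution
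functions converge uniformly, and $\pi_n(\mathsf r)$ converges uniformly in
$\mathsf r$. The measure $\nu_\beta$ does not depend on $n$, so
\eqref{eq:reduce} gives
\[
 \limsup_{n,n'\to\infty}\ \sup_{x,\Phi}|\Pi_n-\Pi_{n'}|(\beta,s;x,\Phi)\le2e^{-L/3}.
\]
Since $L$ is arbitrary, the left side is zero. By \eqref{eq:uniform} and
Cauchy's estimate, the functions $\Pi_n$ are equicontinuous in $(\beta,s)$,
so this convergence is uniform on $\J$. Applying Lemma~\ref{lem:two} to
$\Pi_n-\Pi_{n'}$ makes it uniform on $\K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Take $p=0$ and $R_0=1$ in Proposition~\ref{prop:limit}. The supremum over
$R$-local $\Phi$ is the total variation norm, so we obtain the convergence
and \eqref{eq:growth}. The map $(\beta,s)\mapsto f_n$ is holomorphic in
$L^1$. Hence $P^R_{n,\beta,s}$ and its locally uniform limit are holomorphic
in total variation. For any real $\beta>0$ and $s$, the theorem of
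\citet{RRV11} gives convergence of the Laplace functionals with continuous
test functions compactly supported in $(-R,\infty)$. These identify the
limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
For real parameters, $F_\beta(x)$ is the mass that $P^1_{\beta,-1-x}$ gives
to the empty configuration. This is holomorphic on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Put $r_p(\beta,x)=\Pi(\beta,0;x,1)$. It is a locally uniform limit of
continuous functions that are holomorphic in $\beta$. For real $\beta>0$,
the $p$-point correlation function of $f_n$ is
$\Delta(x)^\beta\Pi_n(\beta,0;x,1)$. By \eqref{eq:uniform} for all $p$, the
number of points in a bounded interval has all moments bounded in $n$.
Convergence in law therefore implies vague convergence of the factorial
moment measures to those of $\Airy$. This identifies their densities.
\end{proof}

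From here on, $(a_j)$ again denotes the limiting process.

\begin{proof}[Proof of Corollary~\ref{cor:top}]
We first note that, for $(\beta,s)\in\J$ and $R,t\ge0$,
\begin{equation}\label{eq:tails}
 \Pp(a_k+s\le-R)\le Ce^{-cR^3},\qquad \Pp(a_1+s>t)\le Ce^{-ct^{3/2}},
\end{equation}
with constants depending on $k$. The second bound is the limit of
Lemma~\ref{lem:count}. For the first, take $k$ smooth unit vectors in $L^2$,
rescaled copies of one bump, with disjoint supports of length $R/(2k)$ in
$[0,R/2]$. The stochastic Airy form is diagonal on their span. Each diagonal
entry is Gaussian, with mean at most $R/2+C/R^2$ and variance at most $C/R$.
By the min-max principle, $-a_k$ is at most the largest entry.

For integers $R,t\ge1$, restrict $P^R_{\beta,s}$ to the configurations $z$
with at least $k$ points, $z_1\ge z_2\ge\cdots$, for which
\[
 \max(1,\lfloor-z_k\rfloor+1)=R,\qquad \max(1,\lceil z_1\rceil)=t .
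\]
Let $\varpi_{R,t}$ be the image of this measure under $(z_1,\dots,z_k)$. Its
norm is at most $\exp(C_\K R^{5/2})$ on compact sets. On $\J$ it is at most
$C\exp(-c(R^3+t^{3/2}))$, by \eqref{eq:tails}. Apply Lemma~\ref{lem:two} to
its integrals against bounded functions. Since $5/2<3$, a bound of the
second form holds on every compact set. Thus $\sum_{R,t}\varpi_{R,t}$
converges locally uniformly in total variation, even after multiplication
by any exponential weight. For real $\beta>0$ and $s=0$, the sum is the law
of $(a_1,\dots,a_k)$.
\end{proof}

\section{The imaginary axis}\label{sec:sharp}
The obstruction to further continuation comes from tight clusters. For
real $\beta$, the probability that $r$ points lie in a suitable interval of
length $\epsilon$ has order $\epsilon^{r+\beta r(r-1)/2}$. For any
$\Ree\beta<0$, the exponent has negative real part once $r$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
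Suppose that $P_\beta=P^R_{\beta,0}$ extends to a neighborhood of the closed
disk of radius $2\rho$ about an imaginary point $\beta_*$. Then
$\|P_\beta\|\le C$ on this disk. Fix an integer $r$ with $(r-1)\rho>24$.

At $\beta=1$, the probability of having exactly $r$ points above $y$ is an
entire function of $y$, by Theorem~\ref{thm:law}. It is not identically
zero, because $a_r>a_{r+1}$ almost surely. Choose $y>0$ at which it is
positive. For $x\in(y,\infty)^r$, put
\[
 g(\beta,x)=\Pi\big(\beta,0;x,\mathbf1_{\{\text{no point above }y\}}\big).
\]
This is the limit of the function $g$ in \eqref{eq:janossy}, with $k=r$.
H\"older's inequality in that formula gives
\[
 g(1,x)\le\prod_{i=1}^rg\big(1,(x_i,\dots,x_i)\big)^{1/r}.
\]
Since $g(1,\cdot)$ is not identically zero, there is $x_0>y$ with
$g(1,(x_0,\dots,x_0))>0$.

Let $\mathcal B_\epsilon$ be the event that there are exactly $r$ points
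above $y$, all in $[x_0,x_0+\epsilon]$. Define
\[
 \Upsilon_\epsilon(\beta)=\epsilon^{-r-\beta r(r-1)/2}P_\beta(\mathcal B_\epsilon).
\]
For $\Ree\beta>0$, passing to the limit in the finite-$n$ identity gives
\[
 \Upsilon_\epsilon(\beta)=\frac1{r!}\int_{[0,1]^r}\Delta(u)^\beta\,
 g\big(\beta,(x_0+\epsilon u_i)_{i\le r}\big)\,du .
\]
As $\epsilon\downarrow0$, this converges to a holomorphic function that is
nonzero at $\beta=1$. Choose $\beta_0$ with $\Ree\beta_0>0$ and
$|\beta_0-\beta_*|<\rho/4$ at which the limit is nonzero.

Consider $u_\epsilon=\log|\Upsilon_\epsilon|/\log(1/\epsilon)$, which is
subharmonic on the disk. We have $u_\epsilon(\beta_0)\to0$ and
$\limsup u_\epsilon\le0$ wherever $\Ree\beta>0$. Uniformly on the disk,
\[
 u_\epsilon(\beta)\le r+\frac{r(r-1)}2\Ree\beta+o(1).
\]
On a third of the circle $|\beta-\beta_0|=\rho$ we have
$\Ree\beta\le-\rho/4$. The sub-mean inequality and Fatou's lemma now give
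\[
 0\le r-\frac{\rho\,r(r-1)}{24},
\]
contrary to the choice of $r$.
\end{proof}

\end{document}
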